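\documentclass[hidelinks, 11pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm, hyperref, enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{On the sharp upper bound for lattice theta series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11F27, 11H06, 26D07}
\keywords{Jacobi thetanull function, theta series, reverse Minkowski inequality, spherical design, universal optimality}

\begin{document}

\begin{abstract}
Regev and Stephens-Davidowitz conjectured that $\Z^n$ has the largest theta series among stable lattices of rank $n$. We prove the conjectured inequality, in every rank and at every scale, for all lattices of covolume $1$ whose shells are spherical $2$-designs. Equality holds only for $\Z^n$. No integrality or symmetry is assumed, and the proof can be checked by hand.
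\end{abstract}

\maketitle

\section{Introduction}

Viazovska's solution of the sphere packing problem in dimension $8$ \cite{viazovska} rests on two modular form inequalities, which Romik \cite{romik} later proved without a computer. Her method also led to the theorem that $E_8$ and the Leech lattice have the \emph{smallest} theta series in their dimensions, at all scales at once \cite{ckmrv}. The opposite problem is expected to have the same answer in every dimension. A lattice is called \emph{stable} if it has covolume $1$ and no nonzero sublattice has covolume less than $1$ in its span. Regev and Stephens-Davidowitz \cite{rsd-reverse} conjectured that $\Z^n$ has the \emph{largest} theta series among stable lattices. This would be the sharp form of their reverse Minkowski theorem.

We prove this inequality for all lattices that are critical points of the theta series at every scale. For a lattice $L\subset\R^n$ and $t>0$, write
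$$
\Theta_L(t)=\sum_{x\in L}e^{-\pi t|x|^2},\qquad
\theta(t)=\Theta_\Z(t)=\theta_3(it).
$$
Call $L$ \emph{fully critical} if each of its shells is a spherical $2$-design, that is, if
$$
\sum_{x\in L,\ |x|=\rho}xx^\top\quad\text{is a multiple of the identity for every }\rho>0.
$$
Equivalently, for every $t$, the lattice $L$ is a critical point of $L\mapsto\Theta_L(t)$ among lattices of the same covolume (compare \cite{coulangeon}). Finally, let $(f*g)(t)=\int_0^tf(s)g(t-s)\,ds$.

\begin{thm}
\label{thm:main}
Let $L\subset\R^n$ be a fully critical lattice of covolume $1$, and let $T=\Theta_L^{1/n}$. Then
\begin{align}
\label{Z1}\tag{Z1}
\Theta_L(t)&\le\theta(t)^n &&(t>0),\\
\label{Z2}\tag{Z2}
T(t)+2tT'(t)&\ge (T*T)'(t) &&(0<t\le1).
\end{align}
If equality holds in \eqref{Z1} for one value of $t$, then $L$ is isometric to $\Z^n$.
\end{thm}

Integrating \eqref{Z1} in $t$ shows that $\Z^n$ has the largest energy in this class for every completely monotone function of squared distance. The class contains every universally optimal lattice, every lattice whose automorphism group acts irreducibly on $\R^n$, and every extremal even unimodular lattice \cite{venkov}. Some of the latter have no automorphisms besides $\pm1$ \cite{bacher}. The bound \eqref{Z1} also passes to any lattice with a filtration whose successive quotients are fully critical of covolume at least $1$. Indeed, $\Theta_L\le\Theta_M\Theta_{L/M}$ for every primitive sublattice $M$, by Poisson summation.

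For stable lattices, \eqref{Z1} was proved in \cite{rsd-reverse} when $t$ or $1/t$ is large in terms of $n$. Eisenberg, Regev and Stephens-Davidowitz \cite{ers} proved the corresponding inequality for Epstein zeta functions by ruling out local maxima. That route is closed for theta series, which do have local maxima \cite{hmtvz}. Kominers proved \eqref{Z1} for unimodular lattices of rank at most $32$ and even unimodular lattices of rank at most $40$ \cite{kominers32}, and for lattices built from binary self-dual codes \cite{kominers-codes}. He also showed that for $n\ge8$ the conjecture cannot be proved by applying Poisson summation to a single auxiliary function \cite{kominers-nogo}. Thus there is no direct analogue of Viazovska's magic function for this problem.

Our proof works with pairs of lattice vectors instead. For $L=\Z$, \eqref{Z2} is an equality, found by F.~Bernstein in 1920 \cite{bernstein}. We show that it survives as an inequality for the $n$th root of the theta series, and deduce \eqref{Z1} from a maximum principle. The main tool is a flow of $n\times n$ matrices. Its second variation is controlled by a fourth moment inequality, which we obtain by the doubling argument of \cite{rsd-ineq}. We do not settle the conjecture for stable lattices that are not fully critical.

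\section{Proof of \eqref{Z1} and \eqref{Z2}}

We write $Y[x]=x^\top Yx$, use $\preceq$ for the semidefinite order, and denote the Frobenius norm by $\|\cdot\|$. For positive definite $Y$, Poisson summation gives
$$
\sum_{x\in L}e^{-\pi Y[x]}=(\det Y)^{-1/2}\sum_{x\in L^*}e^{-\pi Y^{-1}[x]}.
$$
Differentiating at $Y=tI$ shows that the dual lattice $L^*$ is also fully critical. With $T^*=\Theta_{L^*}^{1/n}$, we have
\begin{equation}
\label{eq:G}
G(t):=\sqrt t\,T(t)=T^*(1/t).
\end{equation}
Hence $G$ is increasing, and $G(t)-1$ is exponentially small as $t\to0$. Since $L$ is fully critical, the probability distribution on $L$ with weights proportional to $e^{-\pi t|x|^2}$ has covariance matrix $\sigma(t)I$, where $\sigma=-T'/(\pi T)$. The monotonicity of $G$ gives
\begin{equation}
\label{eq:basic}
0<\sigma(t)\le\frac1{2\pi t},\qquad T(t)\ge t^{-1/2},\qquad
T(ct)\le c^{-1/2}T(t)\quad(0<c\le1).
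\end{equation}

Bernstein's identity is
\begin{equation}
\label{eq:bernstein}
\theta+2t\theta'=(\theta*\theta)'.
\end{equation}
To check it, start from $\int_0^\infty\theta(t)e^{-\pi p^2t}\,dt=\coth(\pi p)/p$ and $(\theta*\theta)(0+)=\pi$. The Laplace transforms of the two sides are $-\frac{d}{dp}\coth(\pi p)$ and $\pi\coth^2(\pi p)-\pi$, which agree.

Define
$$
\Delta(t)=T(t)+2tT'(t)-(T*T)'(t).
$$
We deduce the theorem from two estimates for $\Delta$, one rough and one sharp. Both are proved in Section~\ref{sec:lemmas}.

\begin{lem}
\label{lem:rough}
$\Delta(t)\ge-T(t)^2/74$ for all $t>0$.
\end{lem}

\begin{lem}
\label{lem:sharp}
Let $0<t\le1$. Suppose that $T\le\theta+\eta$ on $(0,\infty)$, where $\eta$ is a constant with $0\le\eta\sqrt t\le0.015$. Then $\Delta(t)\ge0$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with the maximum principle. Suppose that $\eta\ge0$, and that $w=\theta+\eta-T$ is nonnegative on $(0,\infty)$ and vanishes at $t$. Then $w'(t)=0$. Put $k=\theta+\eta+T$, so that $k'<0$. The function $w$ is bounded and has a double zero at $t$, while $k'(b)=O(b^{-3/2})$ as $b\to0$. Therefore
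$$
(\theta*\theta)'(t)+2\eta\theta(t)+\eta^2-(T*T)'(t)=(k*w)'(t)=\int_0^tk'(t-s)w(s)\,ds.
$$
At the point $t$ we also have $T+2tT'=\eta+(\theta*\theta)'$, by \eqref{eq:bernstein}. It follows that
\begin{equation}
\label{eq:touch}
\Delta(t)=-\eta\bigl(T(t)+\theta(t)-1\bigr)+\int_0^tk'(t-s)w(s)\,ds\le-\eta T(t).
\end{equation}

Now let $\eta$ be the supremum of $\max(T,T^*)-\theta$ on $(0,1]$, and assume that $\eta>0$. This function tends to $0$ at the origin, so the supremum is attained at some $t\le1$. Exchanging $L$ and $L^*$ if necessary, we may assume that $T(t)=\theta(t)+\eta$. For $b\ge1$, \eqref{eq:G} gives $T(b)\le\theta(b)+\eta/\sqrt b$. Hence $T\le\theta+\eta$ everywhere, and \eqref{eq:touch} applies.

Comparing \eqref{eq:touch} with Lemma~\ref{lem:rough}, we get $74\eta\le\theta(t)+\eta$. Since $\theta(1)<1.087$, this implies
$$
\eta\sqrt t\le\frac{\theta(1/t)}{73}\le\frac{\theta(1)}{73}<0.015.
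$$
Lemma~\ref{lem:sharp} now gives $\Delta(t)\ge0$, contradicting \eqref{eq:touch}. Thus $T\le\theta$ and $T^*\le\theta$ on $(0,1]$, and \eqref{Z1} follows from \eqref{eq:G}. Applying Lemma~\ref{lem:sharp} with $\eta=0$ then gives \eqref{Z2}.

Finally, suppose that $T(t)=\theta(t)$ for some $t$. By duality we may take $t\le1$. Then \eqref{Z2} and \eqref{eq:touch}, with $\eta=0$, force $T=\theta$ on $(0,t)$, and hence everywhere by analyticity. So $L$ has exactly $2n$ unit vectors $\pm x_1,\dots,\pm x_n$. They form a $2$-design, so $\sum x_ix_i^\top=I$ and the $x_i$ are orthonormal. They generate a sublattice of covolume $1$, which must be $L$.
\end{proof}

\section{Proof of Lemmas \ref{lem:rough} and \ref{lem:sharp}}
\label{sec:lemmas}

Both lemmas will follow from an exact formula for $\Delta(t)$, given in Lemma~\ref{lem:formula}.

\subsection{A fourth moment inequality}

The first two parts of the next lemma are close relatives of \cite[Proposition~3.3]{rsd-ineq}.

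\begin{lem}
\label{lem:moments}
Let $\Lambda\subset\R^m$ be any lattice and let $Y$ be positive definite. Give $z\in\Lambda$ a probability proportional to $e^{-\pi Y[z]}$. Denote averages by $\av{\cdot}$, and let $\Sigma=\av{zz^\top}$.
\begin{enumerate}[(a)]
\item For every symmetric $X$, we have $\Var(X[z])\ge2\tr(X\Sigma X\Sigma)$.
\item The matrix $\Sigma$ is a nonincreasing function of $Y$ in the semidefinite order.
\item If $\xi,\zeta\in\R^n$ are linear functions of $z$, then
$$
\Cov(|\xi|^2,|\zeta|^2)-\Var(\xi\cdot\zeta)+\tr\bigl(\av{\xi\xi^\top}\av{\zeta\zeta^\top}\bigr)\ge\|\av{\xi\zeta^\top}\|^2.
$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $z'$ be an independent copy of $z$. The vectors $z+z'$ and $z-z'$ lie in the same class of $\Lambda/2\Lambda$. Given that class they are independent and identically distributed, because $2Y[z]+2Y[z']=Y[z+z']+Y[z-z']$. Hence
$$
0\le\Cov\bigl(X[z+z'],X[z-z']\bigr)=2\Var(X[z])-4\tr(X\Sigma X\Sigma),
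$$
which is (a).

For linear forms $\ell_1,\dots,\ell_4$, consider the fourth cumulant
$$
\kappa(\ell_1\ell_2,\ell_3\ell_4)=\Cov(\ell_1\ell_2,\ell_3\ell_4)-\av{\ell_1\ell_3}\av{\ell_2\ell_4}-\av{\ell_1\ell_4}\av{\ell_2\ell_3}.
$$
It is symmetric in all four forms. It extends to a bilinear form on quadratic forms, and (a) says that this bilinear form is positive semidefinite. In particular,
$$
\Cov(\ell_1^2,\ell_2^2)=\kappa(\ell_1\ell_2,\ell_1\ell_2)+2\av{\ell_1\ell_2}^2\ge0.
$$
The derivative of $\av{\ell_1^2}$ as $Y$ moves in the direction $\ell_2^2$ is $-\pi\Cov(\ell_1^2,\ell_2^2)$, so (b) follows.

For (c), put $K=\av{\xi\zeta^\top}$. The left-hand side equals
$$
\kappa(|\xi|^2,|\zeta|^2)-\kappa(\xi\cdot\zeta,\xi\cdot\zeta)+2\|K\|^2-\tr(K^2).
$$
By the symmetry of $\kappa$, the first two terms combine to
$$
\sum_{i<j}\kappa(\xi_i\zeta_j-\xi_j\zeta_i,\ \xi_i\zeta_j-\xi_j\zeta_i)\ge0.
$$
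Since $\tr(K^2)\le\|K\|^2$, we are done.
\end{proof}

\subsection{A matrix flow}

Fix $t>0$. For $0<s<t$ we use the notation
$$
\alpha=\frac st,\qquad\beta=1-\alpha,\qquad
\sigma_\pm=\sigma(s)\pm\sigma(t-s),\qquad
a(s)=\frac{T(s)T(t-s)}{T(t)}.
$$
Note that $a'=-\pi\sigma_-a$. For $(x,y)\in L\times L$, put $u=x-y$ and $v=x+y$. For $B\succeq0$, define
$$
Z(s,B)=\sum_{x,y\in L}\exp\bigl(-\pi s|x|^2-\pi(t-s)|y|^2-\pi B[u]\bigr).
$$
From now on, averages refer to these weights, and $C=C(s,B)=\av{uu^\top}$.

When $B=0$, the vectors $x$ and $y$ are independent, so
\begin{equation}
\label{eq:start}
Z=a^nT(t)^n,\qquad\av{uu^\top}=\av{vv^\top}=\sigma_+I,\qquad\av{uv^\top}=\sigma_-I.
\end{equation}
When the smallest eigenvalue of $B$ tends to infinity, the distribution concentrates on $x=y$, so
\begin{equation}
\label{eq:end}
Z\to T(t)^n,\qquad\av{vv^\top}\to4\sigma(t)I.
\end{equation}
In this limit, the average of any polynomial that vanishes at $u=0$ is exponentially small, and so are its derivatives in $s$ and $B$. These bounds are locally uniform in $s$.

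Consider the system
\begin{equation}
\label{eq:flow}
\dot B=A^{-1},\qquad\dot A=-\pi C(s,B),\qquad B(0)=0,
\end{equation}
where a dot denotes the derivative in a new variable $r\ge0$, and $A(0)$ is positive definite. Along a solution, $\log\det A$ and $\log Z$ both have derivative $-\pi\tr(A^{-1}C)$. Thus $\det A/Z$ is constant. Since $A$ decreases and $Z\ge T(t)^n$, the matrix $A$ stays in a compact set of positive definite matrices. So the solution exists for all $r\ge0$, the eigenvalues of $B$ grow linearly, and $A$ has a limit satisfying
\begin{equation}
\label{eq:det}
A(\infty)\preceq A(0),\qquad\det A(0)=a^n\det A(\infty).
\end{equation}

A \emph{variation} is a pair $(\delta,E)$, where $\delta\in\R$ and $E(r)$ is a $C^1$ path of symmetric matrices with exponentially decaying derivative. Changing $(s,B)$ in the direction $(\delta,E)$ changes the quadratic form in $Z$ by $g\cdot u$, where
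$$
g=\delta v+Eu.
$$
Given a solution of \eqref{eq:flow}, define a quadratic form on variations by
$$
D(\delta,E)=\pi\av{A[g]}_{r=0}-\pi\av{A[g]}_{r=\infty}
-\int_0^\infty\Bigl(\pi^2\Var(g\cdot u)-\tr(A\dot EA\dot E)\Bigr)dr.
$$
The positivity of this form is the key step of the proof.

\begin{lem}
\label{lem:positive}
We have $D(\delta,E)\ge0$. If equality holds, then $\dot EA=\pi\av{gu^\top}$ for all $r$.
\end{lem}

\begin{proof}
Put $\xi=A^{1/2}g$, $\zeta=A^{-1/2}u$, $K=\av{\xi\zeta^\top}$ and $F=A^{1/2}\dot EA^{1/2}$. Differentiating $A$, $g$ and the weights in turn gives
$$
\frac d{dr}\av{A[g]}=-\pi\tr\bigl(\av{\xi\xi^\top}\av{\zeta\zeta^\top}\bigr)+2\tr(FK)-\pi\Cov(|\xi|^2,|\zeta|^2).
$$
Since $g\cdot u=\xi\cdot\zeta$, Lemma~\ref{lem:moments}(c) yields
$$
-\pi\frac d{dr}\av{A[g]}-\pi^2\Var(g\cdot u)+\|F\|^2\ge\|\pi K-F\|^2.
$$
The integral of the left-hand side is $D(\delta,E)$, and the equation $F=\pi K$ is the stated condition.
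\end{proof}

Suppose that $(\delta,E,N)$ is the derivative of $(s,B,A)$ along a family of solutions of \eqref{eq:flow}. Then $E(0)=0$ and
\begin{equation}
\label{eq:linear}
\dot E=-A^{-1}NA^{-1},\qquad\dot N=\pi^2\Cov(uu^\top,g\cdot u).
\end{equation}
In particular, $\dot N=O(e^{-cr})(|\delta|+\|E\|)$ for some $c>0$. By Gronwall's inequality, $N$ is bounded and converges exponentially fast, locally uniformly in the initial data. So $A(\infty)$ is a $C^1$ function of $(s,A(0))$.

If $N(\infty)=0$, then $(\delta,E)$ is a variation. By \eqref{eq:linear}, the integrand in $D(\delta,E)$ equals $\pi^2\delta\Cov(v\cdot u,g\cdot u)+\frac d{dr}\tr(NE)$. Hence in this case
\begin{equation}
\label{eq:jacobi}
D(\delta,E)=\pi\av{A[g]}_{r=0}-\pi\av{A[g]}_{r=\infty}-\pi^2\delta\int_0^\infty\Cov(v\cdot u,g\cdot u)\,dr.
\end{equation}

\begin{lem}
\label{lem:flow}
For each $s\in(0,t)$, the system \eqref{eq:flow} has a unique solution with $A(\infty)=I$, and this solution is $C^1$ in $s$. Write $A(0)=a(s)Q(s)$. Then
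\begin{equation}
\label{eq:pinch}
\det Q=1,\qquad T(s)I\preceq aQ\preceq T(\beta s)I.
\end{equation}
Moreover, for every symmetric $X$,
\begin{align}
\label{eq:h}
\pi^2\int_0^\infty\Var(X[u])\,dr&\ge h(s)\|X\|^2,\qquad
h(s):=2\int_s^\infty\frac{T'(b)^2}{T(b)}\,db,\\
\label{eq:log}
\int_0^\infty\sqrt{\tr C}\,dr&=O\bigl(\log(1/s)\bigr)\qquad(s\to0).
\end{align}
\end{lem}

\begin{proof}
By \eqref{eq:det}, $A(0)\mapsto A(\infty)$ is a proper map from the cone of positive definite matrices to itself. A vector in the kernel of its derivative gives a solution of \eqref{eq:linear} with $\delta=0$ and $N(\infty)=0$. Then \eqref{eq:jacobi} gives $D(0,E)=0$, so $\dot EA=\pi EC$ by Lemma~\ref{lem:positive}. As $E(0)=0$, both $E$ and $N$ vanish identically. The map is therefore a proper local diffeomorphism. Since the cone is convex, it is a diffeomorphism. This proves existence and uniqueness, and the implicit function theorem gives the dependence on $s$. The identity $\det Q=1$ is part of \eqref{eq:det}.

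Let $b_-\le b_+$ be the extreme eigenvalues of $B$, and let $a_-\le a_+$ be those of $A$. We claim that
\begin{equation}
\label{eq:C}
\sigma(s+b_+)I\preceq C\preceq\sigma(\beta s+b_-)I.
\end{equation}
Both bounds come from Lemma~\ref{lem:moments}(b). For the lower bound, increase $B$ to $b_+I$ and let the coefficient of $|y|^2$ tend to infinity. For the upper bound, write
$$
s|x|^2+(t-s)|y|^2=t|y+\alpha u|^2+\beta s|u|^2.
$$
Decrease $B$ to $b_-I$ and let the coefficient of $|y+\alpha u|^2$ tend to zero. In this limit, Poisson summation shows that the sum over $y$ becomes independent of $u$, uniformly in $u$. This proves \eqref{eq:C}.

The extreme eigenvalues are Lipschitz functions of $r$. Almost everywhere they satisfy $\dot b_-\ge1/a_+$ and $\dot b_+\le1/a_-$. Together with \eqref{eq:C}, this gives
$$
\frac{\dot a_+}{a_+}\ge-\pi\sigma(\beta s+b_-)\dot b_-,\qquad
\frac{\dot a_-}{a_-}\le-\pi\sigma(s+b_+)\dot b_+.
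$$
So $a_+/T(\beta s+b_-)$ is nondecreasing and $a_-/T(s+b_+)$ is nonincreasing. Both ratios tend to $1$, whence
$$
a_+\le T(\beta s+b_-),\qquad a_-\ge T(s+b_+).
$$
At $r=0$ this is \eqref{eq:pinch}.

We also obtain $T(s+b_+)\dot b_+\le1\le T(\beta s+b_-)\dot b_-$. By Lemma~\ref{lem:moments}(a) and \eqref{eq:C},
$$
\int_0^\infty\Var(X[u])\,dr\ge2\|X\|^2\int_0^\infty\sigma(s+b_+)^2\,dr\ge2\|X\|^2\int_s^\infty\sigma(b)^2T(b)\,db,
$$
which is \eqref{eq:h}. In the same way, the integral in \eqref{eq:log} is at most $\int_{\beta s}^\infty\sqrt{n\sigma(b)}\,T(b)\,db$. This integrand is $O(1/b)$ near $0$ and decays exponentially at infinity.
\end{proof}

\subsection{An exact formula for $\Delta$}

Take the solutions given by Lemma~\ref{lem:flow}, and set
$$
\mathcal D(s)=D(1,\partial_sB)\ge0,\qquad\mathcal E(s)=\pi\sigma_+a\,(\tr Q-n).
$$
Since $\det Q=1$, the term $\mathcal E$ is nonnegative and measures how far $Q$ is from the identity.

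\begin{lem}
\label{lem:formula}
We have
\begin{equation}
\label{eq:exact}
\Delta(t)=\frac{T(t)}n\lim_{\varepsilon\to0}\int_\varepsilon^{t/2}\bigl(\mathcal D(s)-\mathcal E(s)\bigr)\,ds.
\end{equation}
Furthermore, for every symmetric $X$,
\begin{equation}
\label{eq:Dlower}
\mathcal D(s)\ge2a\tr(Q'X)-\bigl(\pi\sigma_+T(\beta s)-h(s)\bigr)\|X\|^2.
\end{equation}
\end{lem}

\begin{proof}
Let $\Pi(s)=-\pi\int_0^\infty\av{v\cdot u}\,dr$. Exponential decay allows differentiation under the integral sign. Then \eqref{eq:jacobi}, \eqref{eq:start} and \eqref{eq:end} give
\begin{equation}
\label{eq:DPi}
\mathcal D(s)=\pi\sigma_+a\tr Q-4\pi n\sigma(t)-\Pi'(s).
\end{equation}
The symmetry $x\leftrightarrow y$ shows that $\Pi(t/2)=0$.

To evaluate $\Pi$ as $s\to0$, write $v\cdot u=|u|^2+2y\cdot u$. By \eqref{eq:flow},
$$
\pi\int_0^\infty\av{|u|^2}\,dr=a\tr Q-n.
$$
Next, use Lemma~\ref{lem:moments}(b) to compare $B$ with $0$ and with $\infty$. This shows that $\av{yy^\top}\preceq\sigma(t-s)I$, and that the covariance matrix of $(y,u)$ dominates $\operatorname{diag}(\sigma(t)I,0)$. By the Cauchy--Schwarz inequality,
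$$
\av{y\cdot u}^2\le n\bigl(\sigma(t-s)-\sigma(t)\bigr)\tr C=O(s)\tr C.
$$
So $\int_0^\infty\av{y\cdot u}\,dr\to0$ by \eqref{eq:log}. Also $Q=I+O(s)$, by \eqref{eq:pinch} and \eqref{eq:basic}, while $a=O(s^{-1/2})$. Thus $\Pi(\varepsilon)=n-na(\varepsilon)+o(1)$.

Integrating \eqref{eq:DPi}, we find
$$
\frac1n\int_\varepsilon^{t/2}(\mathcal D-\mathcal E)\,ds=1-2\pi t\sigma(t)+\int_\varepsilon^{t/2}\pi\sigma_+a\,ds-a(\varepsilon)+o(1).
$$
Now substitute $\pi\sigma_+a=-a'+2\pi\sigma(t-s)a$ and multiply by $T(t)$. The right-hand side tends to
$$
T(t)+2tT'(t)-T(t/2)^2-2\int_0^{t/2}T(s)T'(t-s)\,ds.
$$
This is $\Delta(t)$, because $(T*T)(t)=2\int_0^{t/2}T(s)T(t-s)\,ds$.

For \eqref{eq:Dlower}, regard $X$ as a constant path and expand the inequality $D(1,\partial_sB-X)\ge0$. Let $g=v+(\partial_sB)u$. Applying \eqref{eq:linear} with $N=\partial_sA$ gives
$$
\pi^2\int_0^\infty\Cov(X[u],g\cdot u)\,dr=-\tr\bigl((aQ)'X\bigr).
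$$
By \eqref{eq:start}, the bilinear form associated with $D$ therefore takes the value
$$
\pi\sigma_-a\tr(QX)+\tr\bigl((aQ)'X\bigr)=a\tr(Q'X)
$$
on the pair $(1,\partial_sB)$, $(0,X)$. Finally, \eqref{eq:start}, \eqref{eq:pinch} and \eqref{eq:h} show that $D(0,X)\le(\pi\sigma_+T(\beta s)-h(s))\|X\|^2$.
\end{proof}

In the rest of the paper, $0<\alpha\le1/2$. We will use the bound $\pi\sigma_+\le1/(2\beta s)$, which follows from \eqref{eq:basic}.

\subsection{Proof of Lemma \ref{lem:rough}}

By \eqref{eq:pinch} and \eqref{eq:basic}, the logarithms of the eigenvalues of $Q$ have mean zero and lie in an interval of length $\frac12\log(1/\beta)\le\alpha\log2$. Hoeffding's lemma gives
$$
\frac{\tr Q}n-1\le\exp\Bigl(\frac{\alpha^2\log^22}8\Bigr)-1\le\frac{\alpha^2}{16}.
$$
Also $T(t)a\le T(t)^2/\sqrt{\alpha\beta}$, by \eqref{eq:basic}. Dropping the nonnegative term $\mathcal D$ from \eqref{eq:exact}, we obtain
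$$
\Delta(t)\ge-\frac{T(t)^2}{32}\int_0^{1/2}\frac{\alpha^{1/2}}{\beta^{3/2}}\,d\alpha
=-\frac{4-\pi}{64}\,T(t)^2\ge-\frac{T(t)^2}{74}.
$$
This proves the lemma. \qed

\subsection{Proof of Lemma \ref{lem:sharp}}

Put $f(s)=\|Q(s)-I\|^2$. We will bound $\mathcal D-\mathcal E$ below by a total derivative, as in the usual proof of Hardy's inequality. Let
$$
\gamma=G(t)^{-2},\qquad\omega=\frac{a^2}{T(s)}=\frac{\gamma}{\beta\sqrt s}\,G(s)G(t-s)^2.
$$
We need three estimates.

\begin{enumerate}[(a)]

\item $\dfrac{\gamma}{\beta\sqrt s}\le\omega\le\dfrac54\cdot\dfrac{\gamma}{\beta\sqrt s}$.

\smallskip
\noindent\textit{Proof.}
By hypothesis, $1\le G(b)\le\theta(1/b)+\eta\sqrt b$. Hence $G(t-s)\le\theta(1)+0.015<1.102$ and $G(s)\le\theta(2)+0.011<1.015$. It remains to note that $1.015\cdot1.102^2<5/4$.

\medskip

\item $\mathcal E\le\dfrac{\omega f}{4\beta s}$.

\smallskip
\noindent\textit{Proof.}
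For $q>0$ we have $q-1-\log q\le(q-1)^2/(2\min(1,q))$. The eigenvalues of $Q$ have product $1$ and are at least $T(s)/a$, which is at most $1$. Summing over them gives $\tr Q-n\le af/(2T(s))$, and (b) follows.

\medskip

\item $\pi\sigma_+T(\beta s)-h(s)\le\dfrac{(1+6\alpha)T(s)}{5\beta s}$.

\smallskip
\noindent\textit{Proof.}
Expanding $(T'+T/(2b))^2\ge0$ and integrating by parts, we get
$$
h(s)\ge\frac{2T(s)}s-\frac52\int_s^\infty\frac{T(b)}{b^2}\,db.
$$
The function $\theta(b)-b^{-1/2}$ is positive, and
$$
\int_0^\infty\frac{\theta(b)-b^{-1/2}}{b^2}\,db=\int_0^\infty(\theta(p)-1)\sqrt p\,dp=\frac{\zeta(3)}\pi<\frac25.
$$
Since $T\le\theta+\eta$, it follows that
$$
\int_s^\infty\frac{T(b)}{b^2}\,db\le\frac23s^{-3/2}+\frac25+\frac\eta s.
$$
Now use $T(s)\ge s^{-1/2}$, $s\le\alpha$ and $\eta\sqrt s\le0.015\sqrt\alpha$ to conclude that
$$
h(s)\ge\frac{T(s)}s\Bigl(\frac13-(\alpha+0.04)\sqrt\alpha\Bigr).
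$$
By \eqref{eq:basic}, the left-hand side of (c) is therefore at most $T(s)/(\beta s)$ times
$$
\frac1{2\sqrt\beta}-\frac\beta3+(\alpha+0.04)\beta\sqrt\alpha.
$$
On $[0,1/2]$ we have $\beta^{-1/2}\le1+5\alpha/6$ by convexity, and $\beta\sqrt\alpha\le2/(3\sqrt3)<2/5$. So the last expression is at most $0.183+1.15\alpha\le(1+6\alpha)/5$.

\end{enumerate}

\bigskip
Now define
$$
\psi(s)=\frac{5\gamma(1-2\alpha)}{4\sqrt s},\qquad\text{so that}\qquad
\psi'(s)=-\frac{5\gamma}{16s^{3/2}}(2+4\alpha).
$$
Apply \eqref{eq:Dlower} with $X=\psi\,(Q-I)/a$. By (a)--(c),
\begin{align*}
\mathcal D-\mathcal E&\ge\psi f'-\Bigl(\frac{(1+6\alpha)\psi^2}{5\beta s\omega}+\frac{\omega}{4\beta s}\Bigr)f\\
&\ge\psi f'-\frac{5\gamma}{16s^{3/2}}\Bigl((1+6\alpha)(1-2\alpha)^2+\beta^{-2}\Bigr)f.
\end{align*}
For $0\le\alpha\le1/2$,
$$
(1+6\alpha)(1-2\alpha)^2=1+2\alpha-20\alpha^2+24\alpha^3\le1+2\alpha-8\alpha^2.
$$
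Also $\beta^{-2}\le1+2\alpha+8\alpha^2$, because $(\beta^{-2}-1-2\alpha)/\alpha^2=3+4\alpha+\cdots$ is increasing and equals $8$ at $\alpha=1/2$. The two bounds add up to $2+4\alpha$. Hence
$$
\mathcal D-\mathcal E\ge\psi f'+\psi'f=(\psi f)'.
$$
The product $\psi f$ vanishes at $s=t/2$. It is $O(s^{3/2})$ as $s\to0$, since $Q=I+O(s)$. Formula \eqref{eq:exact} now gives $\Delta(t)\ge0$. \qed

\begin{thebibliography}{99}

\bibitem{bacher}
R.~Bacher. Unimodular lattices without nontrivial automorphisms. \emph{Internat. Math. Res. Notices} (1994), 91--95.

\bibitem{bernstein}
F.~Bernstein. Die Integralgleichung der elliptischen Thetanullfunktion. \emph{Sitzungsber. Preuss. Akad. Wiss.} (1920), 735--747.

\bibitem{ckmrv}
H.~Cohn, A.~Kumar, S.~D. Miller, D.~Radchenko and M.~Viazovska. Universal optimality of the $E_8$ and Leech lattices and interpolation formulas. \emph{Ann. of Math.} 196 (2022), 983--1082.

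\bibitem{coulangeon}
R.~Coulangeon. Spherical designs and zeta functions of lattices. \emph{Int. Math. Res. Not.} (2006), Art. ID 49620.

\bibitem{ers}
Y.~Eisenberg, O.~Regev and N.~Stephens-Davidowitz. A tight reverse Minkowski inequality for the Epstein zeta function. arXiv:2201.05201.

\bibitem{hmtvz}
A.~Heimendahl, A.~Marafioti, A.~Thiemeyer, F.~Vallentin and M.~C. Zimmermann. Critical even unimodular lattices in the Gaussian core model. \emph{Int. Math. Res. Not.} (2023).

\bibitem{kominers-nogo}
S.~D. Kominers. Saturation and no-go theorems for scalar Poisson certificates of Gaussian mass maximality. arXiv:2605.26803.

\bibitem{kominers32}
S.~D. Kominers. A sharp reverse Minkowski inequality for the Gaussian mass of integral unimodular lattices through rank $32$. arXiv:2606.01347.

\bibitem{kominers-codes}
S.~D. Kominers. Majorization and Gaussian-mass maximality for Construction-A lattices from binary self-dual codes. arXiv:2606.03482.

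\bibitem{rsd-ineq}
O.~Regev and N.~Stephens-Davidowitz. An inequality for Gaussians on lattices. \emph{SIAM J. Discrete Math.} 31 (2017), 749--757.

\bibitem{rsd-reverse}
O.~Regev and N.~Stephens-Davidowitz. A reverse Minkowski theorem. \emph{Ann. of Math.} 199 (2024), 1--49.

\bibitem{romik}
D.~Romik. On Viazovska's modular form inequalities. \emph{Proc. Natl. Acad. Sci. USA} 120 (2023).

\bibitem{venkov}
B.~Venkov. R\'eseaux et designs sph\'eriques. In \emph{R\'eseaux euclidiens, designs sph\'eriques et formes modulaires}, Monogr. Enseign. Math. 37 (2001), 10--86.

\bibitem{viazovska}
M.~S. Viazovska. The sphere packing problem in dimension $8$. \emph{Ann. of Math.} 185 (2017), 991--1015.

\end{thebibliography}

\end{document}
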